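\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}
\title[Subset convolution]{Subset convolution takes
$2^nn^{1+o(1)}$ operations over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{68W30, 68Q25}
\keywords{Subset convolution, zeta transform, Kronecker product,
truncated power series}

\begin{abstract}
Cut a vector into its $O(n)$ slices of constant rank, and apply an
$n$-fold Kronecker product to each slice. We show that this can be done
for the price of $O(\sqrt{n\log n})$ transforms. With the known bound
for Kronecker powers, subset convolution on $n$ elements then has
arithmetic circuits of size $O(2^nn^{1+\epsilon})$ over every field.
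The previous bound was $O(2^nn^{3/2+\epsilon})$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK07}
says that the {\em subset convolution}
$$(f*g)(T)=\sum_{U\subseteq T}f(U)\,g(T\setminus U),\qquad
T\subseteq\{1,\ldots,n\},$$
of two ring-valued functions can be computed in $O(2^nn^2)$ ring
operations. It is one of the standard tools of exact and parameterized
algorithms. The tables that their algorithm fills have only $O(2^nn)$
entries. Can the number of operations be brought down to the size of
the tables? We show that it can, up to a factor $n^{o(1)}$, over every
field.

\paragraph{\bf Prototype: The ranked zeta transform}
For $0\leq k\leq n$ put
$$\hat f_k(T)=\sum_{U\subseteq T,\ |U|=k}f(U).$$
The table $(\hat f_0,\ldots,\hat f_n)$ is the {\em ranked zeta
transform} of $f$. The algorithm of \cite{BHKK07} computes it for $f$
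and for $g$, forms $h_k=\sum_i\hat f_i\,\hat g_{k-i}$ pointwise, and
reads off the values of $f*g$ on $k$-element sets from the M\"obius
transform of $h_k$. The middle step is one product of polynomials of
degree $n$ for each $T$, and costs $2^nn^{1+o(1)}$ in all. The expense
lies in the $3(n+1)$ transforms, each of which takes $O(2^nn)$
operations by Yates's method \cite{Yat37}.

The recent improvement came from making each transform cheaper.
Following the discovery of Fourier circuits of size $o(N\log N)$
\cite{OAI26}, the cost of one zeta transform was lowered to
$O(2^nn^{1/2+\epsilon})$. Tomar \cite[\S5.6]{Tom26} deduced the bound
$O(2^nn^{3/2+\epsilon})$ for subset convolution over rings in which $30$
is a unit, and his Theorem E(a) gives the same bound over every field.
This is the best earlier result that we know. There is evidence that
this route is exhausted: under a hypothesis on the asymptotic spectrum
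of tensors, one zeta transform needs $\Omega(2^n\sqrt n)$ linear
operations \cite[Theorem E(b)]{Tom26}. We gain a further factor of
almost $\sqrt n$ by showing that most of the $3(n+1)$ transforms are
much cheaper than a general one.

\subsection{Notation}
Let $R$ be a commutative ring with $1$. A {\em program} is a
straight-line program (an arithmetic circuit) that uses addition,
subtraction, multiplication and constants from $R$. Its {\em cost} is
its number of operations. It is {\em linear} if every multiplication
has a constant factor. All our bounds refer to this model, in which
wiring is free. Write $[n]=\{1,\ldots,n\}$, where $n\geq2$. We use
three standard facts.
\begin{enumerate}
\item[(F1)] Over any ring, polynomials of degree at most $m$ can be
multiplied by a bilinear algorithm of cost $O(m\log m\log\log m)$
\cite{CK91}. If one factor is constant, this gives a linear program.
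\item[(F2)] If an $a\times b$ matrix has a linear program of cost $c$,
its transpose has one of cost $O(a+b+c)$ \cite[Chapter 13]{BCS97}.
\item[(F3)] Let $u>0$. A sum of $r$ independent random variables of mean
zero, each confined to an interval of length $1$, is at most $-u$ with
probability at most $\exp(-2u^2/r)$ \cite{Hoe63}.
\end{enumerate}

\subsection{Ranked transforms}
Let $X_1,\ldots,X_n$ be finite sets, each with at least two elements,
and let $A_j$ be a square matrix over $R$ indexed by $X_j$. For
$J\subseteq[n]$ put
$$X_J=\prod_{j\in J}X_j,\qquad \ell_J=\log_2|X_J|,\qquad
A_J=\bigotimes_{j\in J}A_j.$$
When $J=[n]$ we write $X$, $\ell$ and $A$, and we put $N=|X|$. Note that
$\ell\geq n$. Say that $A$ has {\em exponent $\theta$ with constant $C$}
if every $A_J$ has a linear program of cost at most
$C|X_J|\ell_J^{\theta}$. The following cases are known.
\begin{enumerate}
\item[(E1)] If all $|X_j|\leq d$, then $A$ has exponent $1$, with a
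constant depending only on $d$ \cite{Yat37}.
\item[(E2)] For every field $F$, every $V\in F^{d\times d}$ and every
$\epsilon>0$, the matrix $V^{\otimes k}$ has a linear program of cost
$O(d^kk^{1/2+\epsilon})$, with a constant depending only on $d$ and
$\epsilon$ \cite[Theorem E(a)]{Tom26}. So $V^{\otimes n}$ has exponent
$1/2+\epsilon$ over every $F$-algebra.
\item[(E3)] Over $\mathbb C$, the character table of an abelian group of
order $N$ has a linear program of cost $O(N\log N)$ \cite{Blu70}, and
even one of cost $N(\log N)^{1/2+o(1)}$ \cite[\S1.1]{Tom26}.
\end{enumerate}
These upper bounds are unconditional. We quote (E2) and the second part
of (E3) from \cite{Tom26}, where they are credited to Lemma 6.1 and
Theorem 1.1 of the preprint numbered [81] in its bibliography.

Now let $B\geq1$ and choose {\em weights} $w_j:X_j\to[0,B]$. Put
$w(x)=\sum_jw_j(x_j)$, and call $\lfloor w(x)\rfloor$ the {\em rank} of
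$x\in X$. The points of rank $k$ form the {\em slice} $S_k$, for
$0\leq k\leq Bn$. Let $\pi_k$ be the projection of $R^X$ that sets the
entries outside $S_k$ to zero. We define the {\em ranked transform} and
the {\em ranked extraction} of $A$ to be the maps
$$f\longmapsto(A\pi_kf)_k\qquad\text{and}\qquad
(h_k)_k\longmapsto\sum_k\pi_kAh_k.$$
In the prototype, these are the first and last steps of the algorithm.

\subsection{The cost of ranking}
Treating the slices one at a time takes $O(n)$ applications of $A$. Our
main result, whose proof occupies \S\S2--4, replaces this factor by
$O(\sqrt{n\log n})$.

\begin{theorem}
Let $1/2<\theta\leq1$, and suppose that $A$ has exponent $\theta$ with
constant $C$. For any weights in $[0,B]$, the ranked transform and the
ranked extraction of $A$ have linear programs of cost
$$O\left(N\ell^{\theta}\sqrt{n\log n}\right).$$
The implied constant depends only on $B$, $C$ and $\theta$.
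\end{theorem}

Take $X_j=\{0,1\}$ and $w_j(x_j)=x_j$, and let the $A_j$ all be
$\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ or all be
its inverse. From (E2) and (E1) we obtain the following, which is the
case $d=2$ of Lemma 5.1.

\begin{corollary}
Subset convolution on $n$ elements has programs of cost
\begin{enumerate}
\item[(a)] $O(2^nn^{1+\epsilon})$, for every $\epsilon>0$, over every
commutative ring that contains a field;
\item[(b)] $O(2^nn^{3/2}\sqrt{\log n})$ over every commutative ring.
\end{enumerate}
\end{corollary}

Part (b) uses no transform faster than that of Yates. Next, the linear
forms $\hat f_k(T)$ with $1\leq k<|T|$ are distinct, none of them is an
input, and there are at least $(n/2-1)2^n$ of them. Each needs an
operation of its own. Together with Theorem 1.1 and (E2), this gives

\begin{corollary}
Over every field, the least cost of a program for the ranked zeta
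transform is $2^nn^{1+o(1)}$.
\end{corollary}

Thus no algorithm that computes the ranked zeta transform can lower the
exponent $1$ in Corollary 1.2(a). We do not prove a matching lower bound
for subset convolution itself. A program of cost $o(2^nn)$ would improve
the best upper bound that we know for its tensor rank.

\section{Vectors supported on a cylinder}

We begin with one kind of sparse input for which a saving is easy. A
{\em cylinder} with {\em base} $J\subseteq[n]$ is a set
$L\times X_{[n]\setminus J}$, where $L\subseteq X_J$. Call it
{\em narrow} if $|L|\leq|X_J|/n$. Throughout \S\S2--4, $A$ satisfies the
hypothesis of Theorem 1.1 and all programs are linear.

\begin{lemma}
On vectors supported on a given narrow cylinder with base $J$, the
matrix $A$ can be applied at cost at most
$CN(\ell^{\theta}/n+\ell_J^{\theta})$.
\end{lemma}
\begin{proof}
Put $J'=[n]\setminus J$ and write $A=(A_J\otimes I)(I\otimes A_{J'})$.
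The input vanishes on $\{y\}\times X_{J'}$ unless $y\in L$. So the right
factor needs only $|L|$ applications of $A_{J'}$, of total cost at most
$|L|\cdot C|X_{J'}|\ell^\theta\leq CN\ell^\theta/n$. The left factor
needs $|X_{J'}|$ applications of $A_J$, of total cost at most
$CN\ell_J^\theta$.
\end{proof}

Skipping the zeros in a fast transform is an old device; see
\cite{BHKK10} for the zeta transform. It does not apply directly to a
slice. Consider the sets of size $n/3$, and a base $J$ whose size is a
large multiple of $\log n$. Most of these sets contain less than
two-fifths of $J$, and that condition defines a narrow cylinder. But
every subset of $J$ is the trace of some set of size $n/3$, so no narrow
cylinder with base $J$ contains the whole slice. We could divide the
slice among many cylinders, but each of them would cost a full vector of
output. The next section shares that cost among many inputs.

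\section{Sets covered by cylinders}

In this section we ignore the weights. We isolate a covering property
of a set $S\subseteq X$, and show that vectors supported on such a set
can be transformed cheaply in batches. In \S4 we verify the property for
slices far from the center, and find a batch inside a single vector.

\begin{assumption}
There are narrow cylinders $Z_0,\ldots,Z_{M-1}$ with bases
$J_0,\ldots,J_{M-1}$, where $2\leq M\leq4n^2$, and a number
$\rho\in[1/n,1]$, such that
\begin{enumerate}
\item[(i)] each $x\in S$ lies in $Z_i$ for at least $M/2$ indices $i$;
\item[(ii)] each $j\in[n]$ lies in $J_i$ for at most $\rho M$ indices
$i$;
\item[(iii)] $|S|\leq N/n^4$.
\end{enumerate}
\end{assumption}

Give each $x\in S$ a memory of $M$ cells, in which cell $i$ is stuck at
zero when $x\notin Z_i$. We want to store about $M/2$ values in this
memory, and to read them back by a linear map that does not depend on
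$x$. Such a map will commute with $A$. This is the problem of coding for
a memory with defective cells, introduced by Kuznetsov and Tsybakov
\cite{KT74}, and a Vandermonde matrix solves it. So that it works over
every ring, we take cyclotomic units as nodes, as Desmedt and Frankel
did for secret sharing \cite{DF94}.

Put $m=\lceil M/2\rceil$, choose a prime $q$ with $M<q\leq2M$, and let
$$\Lambda=R[\zeta]/(1+\zeta+\cdots+\zeta^{q-1}).$$
We identify $\Lambda$ with $R^{q-1}$ by its power basis.

\begin{lemma}
There is an $R$-linear map $H:\Lambda^M\to\Lambda^m$ whose restriction
to any $m$ of the $M$ summands is bijective, and which has a program of
cost $O(Mq\log^4M)$.
\end{lemma}
\begin{proof}
Put $\eta_i=1+\zeta+\cdots+\zeta^{i-1}$, with $\eta_0=0$. If $0<a<q$,
choose $b>0$ with $ab\equiv1\bmod q$. Any $q$ consecutive powers of
$\zeta$ sum to zero, so
$$\eta_a\left(1+\zeta^a+\cdots+\zeta^{a(b-1)}\right)=\eta_{ab}=1.$$
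Since $\zeta^q=1$, it follows that $\eta_j-\eta_i=\zeta^i\eta_{j-i}$ is
a unit whenever $0\leq i<j<q$. Define
$$(Hy)_r=\sum_{i=0}^{M-1}\eta_i^{\,r}y_i\qquad(0\leq r<m),$$
where $\eta_0^{\,0}=1$. Any $m$ columns form a Vandermonde matrix whose
determinant is a unit.

The entries of $Hy$ are the first $m$ coefficients of the series
$\sum_iy_i/(1-\eta_it)$. Add these fractions along a balanced binary
tree, and multiply the final numerator by the inverse of the final
denominator modulo $t^m$. All denominators are independent of $y$. By
(F1), this takes $O(M\log^2M\log\log M)$ additions and multiplications
by constants in $\Lambda$. By (F1) again, each of these costs
$O(q\log q\log\log q)$ over $R$.
\end{proof}

\begin{proposition}
Let $S$ satisfy Assumption 1. There is a positive integer $K\leq32n^4$
such that $A$ can be applied to $K$ vectors supported on $S$ at total
cost
$$O\left(KN\left((\rho\ell)^\theta+\log^4n\right)\right).$$
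\end{proposition}
\begin{proof}
Let $K=m(q-1)$. Then $K\leq2M^2\leq32n^4$ and $M(q-1)\leq2K$. Regard the
$K$ vectors as one function $f:X\to\Lambda^m$ supported on $S$. The
program has three stages.

{\em Writing.} For each $x\in S$, use (i) to fix $m$ indices $i$ with
$x\in Z_i$. By Lemma 3.1 there is a unique $y(x)\in\Lambda^M$, supported
on these indices, with $Hy(x)=f(x)$. It is obtained from $f(x)$ by a
constant $K\times K$ matrix over $R$. Put $y(x)=0$ for $x\notin S$. By
(iii), this stage costs at most $2K^2|S|\leq64KN$.

{\em Transforming.} The component $y_i:X\to\Lambda$ consists of $q-1$
vectors in $R^X$, all supported on $Z_i$. Apply $A$ to each of them by
Lemma 2.1. By (ii), the average of the numbers $\ell_{J_i}$ is at most
$\rho\ell$. By concavity, the average of the $\ell_{J_i}^\theta$ is at
most $(\rho\ell)^\theta$. Also
$\ell^\theta/n\leq\rho\ell^\theta\leq(\rho\ell)^\theta$. So this stage
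costs at most
$$M(q-1)\cdot2CN(\rho\ell)^\theta\leq4CKN(\rho\ell)^\theta.$$

{\em Reading.} At each $x'\in X$, apply $H$ to the vector
$((Ay_i)(x'))_i$. Since $H$ is $R$-linear, the result is
$$H\Big(\sum_xA(x',x)\,y(x)\Big)=\sum_xA(x',x)\,Hy(x)=(Af)(x').$$
By Lemma 3.1, this stage costs $O(KN\log^4n)$.
\end{proof}

\section{Slices away from the center}

We return to the weights. Let $\bar w_j$ be the mean of $w_j$ on $X_j$,
let $\bar w=\sum_j\bar w_j$, and put
$$v_j=\frac{w_j-\bar w_j}{B},\qquad
v(x)=\sum_jv_j(x_j)=\frac{w(x)-\bar w}{B}.$$
Each $v_j$ has mean zero and takes its values in an interval of length
$1$. In particular $|v_j|\leq1$. These are the only properties of the
$v_j$ that the next two statements use, so both hold with $-v$ in place
of $v$.

If $v(x)\leq-u$, then the bias of $x$ is usually visible in a random
sample of about $(n/u)^2\log n$ coordinates. Two-point sampling
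\cite{CG89} provides a short list of samples that serves every such $x$.

\begin{lemma}
Let $n\geq8$ and $\sqrt{8n\ln n}\leq u\leq n$. Then the set
$S=\{x\in X:v(x)\leq-u\}$ satisfies Assumption 1 with
$\rho\leq9n\ln n/u^2$.
\end{lemma}
\begin{proof}
Choose a prime $p$ with $n<p\leq2n$. Let $\rho=a/p$ be the least
multiple of $1/p$ that is at least $8n\ln n/u^2$. The bounds on $u$ give
$1/n\leq\rho\leq1$ and $\rho\leq9n\ln n/u^2$.

We index the cylinders by the $M=p^2$ pairs
$(s,t)\in\{0,\ldots,p-1\}^2$. The base belonging to $(s,t)$ is
$$J=\{j\in[n]:(sj+t)\bmod p<a\}.$$
For uniformly random $(s,t)$, the events $j\in J$ have probability
$\rho$ and are pairwise independent. This gives (ii). If $|J|>4\rho n$,
put $L=\emptyset$. Otherwise put
$$L=\Big\{y\in X_J:\sum_{j\in J}v_j(y_j)\leq-\rho u/2\Big\}.$$
The cylinder $L\times X_{[n]\setminus J}$ is narrow, because (F3) gives
$$\frac{|L|}{|X_J|}\leq\exp\left(-\frac{2(\rho u/2)^2}{4\rho n}\right)
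=\exp\left(-\frac{\rho u^2}{8n}\right)\leq\frac1n.$$

To prove (i), fix $x\in S$ and let $(s,t)$ be random. The sum
$Y=\sum_{j\in J}v_j(x_j)$ has mean $\rho v(x)\leq-\rho u$. By pairwise
independence, its variance is at most $\rho n$. Chebyshev's inequality
gives
$$\Pr\left[Y>-\rho u/2\right]\leq\frac{4n}{\rho u^2}
\leq\frac1{2\ln n}\leq\frac14.$$
Markov's inequality gives $\Pr[\,|J|>4\rho n\,]\leq1/4$. So $x$ lies in
the cylinder for at least half of the pairs $(s,t)$.

Finally, (F3) gives $|S|/N\leq\exp(-2u^2/n)\leq n^{-16}$, which implies
(iii).
\end{proof}

Proposition 3.2 needs a batch of vectors. We obtain one from a single
vector by setting aside $O(\log n)$ coordinates.

\begin{proposition}
Let $n$ exceed a suitable absolute constant, and let
$6\sqrt{n\ln n}\leq u\leq n$. Then $A$ can be applied to one vector
supported on $\{x:v(x)\leq-u\}$ at cost
$$O\left(N\left(\frac{\ell\,n\ln n}{u^2}\right)^{\theta}
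+N\log^4n\right).$$
\end{proposition}
\begin{proof}
Let $E$ consist of the $\lceil\log_2(32n^4)\rceil$ indices $j$ with the
smallest sets $X_j$. Then
$$|X_E|\geq32n^4\qquad\text{and}\qquad\ell_E\leq|E|\,\ell/n.$$
Put $E'=[n]\setminus E$ and $n'=|E'|$. As $n$ is large, we have
$|E|\leq u/2\leq n/2$ and $n'\geq8$.

Fixing the coordinates in $E$ cuts the input into $|X_E|$ vectors on
$X_{E'}$. Since $|v_j|\leq1$, each of them is supported on
$$S=\Big\{x\in X_{E'}:\sum_{j\in E'}v_j(x_j)\leq-u/2\Big\}.$$
We have $\sqrt{8n'\ln n'}\leq u/2\leq n'$. So Lemma 4.1 applies to the
product $X_{E'}$, and $S$ satisfies Assumption 1 there with
$\rho\leq36n\ln n/u^2$. The matrix $A_{E'}$ has exponent $\theta$ with
constant $C$. Apply it to the $|X_E|$ vectors in batches, by Proposition
3.2. The batch size is at most $|X_E|$, so filling the last batch with
zeros at most doubles the number of vectors. The total cost is
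$O(N((\rho\ell)^\theta+\log^4n))$.

It remains to apply $A_E$ in the coordinates that were set aside, at
cost at most $CN\ell_E^\theta$. Since $u\leq n$, we have
$\ell_E=O(\ell\ln n/n)=O(\ell\,n\ln n/u^2)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
For bounded $n$, treat the slices one at a time. So let $n$ be large,
and put
$$u^*=6\sqrt{n\ln n},\qquad u_k=\frac{|k-\bar w|-1}{B}\leq n.$$
Any interval of length $1$ contains $u_k$ for only $O(B)$ values of $k$.

There are $O(u^*)$ slices with $u_k<u^*$. For these we use the given
program for $A$, at total cost $O(N\ell^\theta u^*)$.

If $u_k\geq u^*$, then either $v\leq-u_k$ on all of $S_k$, or
$-v\leq-u_k$ on all of $S_k$. So Proposition 4.2 applies. These slices
together cost
$$O\Big(N\ell^\theta\sum_{u_k\geq u^*}(u^*/u_k)^{2\theta}
+Nn\log^4n\Big).$$
Because $2\theta>1$, the sum is $O(u^*)$. Because $\ell\geq n$ and
$\theta>1/2$, we also have $n\log^4n=O(\ell^\theta u^*)$. This proves
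the bound for the ranked transform.

By (F2), the transpose $A^{\mathsf T}$ has exponent $\theta$ with
constant $O(C+1)$. The ranked extraction of $A$ is the transpose of the
ranked transform of $A^{\mathsf T}$. A second use of (F2) adds $O(nN)$
to the cost, which is within the bound.
\end{proof}

\section{Examples of fast multiplication}

Fix $d\geq2$, and let
$$\mathcal T=R[z_1,\ldots,z_n]/(z_1^d,\ldots,z_n^d),\qquad N=d^n,\qquad
D=(d-1)n.$$
Elements of $\mathcal T$ are given by their coefficients. When $d=2$,
multiplication in $\mathcal T$ is subset convolution. Reducing truncated
products to evaluation and interpolation, with one extra variable, is
the method of \cite{Sch05,BHKK07}. Only the cost of the transforms is
new below.

\begin{lemma}
Multiplication in $\mathcal T$ has programs of cost
$O(Nn^{3/2}\sqrt{\log n})$. If $R$ contains a field, it has programs of
cost $O(Nn^{1+\epsilon})$ for every $\epsilon>0$. The constants depend
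only on $d$ and $\epsilon$.
\end{lemma}
\begin{proof}
We may assume that $R$ contains elements $\alpha_0,\ldots,\alpha_{d-1}$
whose differences are units. For $d=2$, take $0$ and $1$. In general,
pass to the ring $\Lambda$ of \S3 with $M=d$, and take the $\eta_i$. If
$R$ contains a field $F$, pass instead to $R\otimes_FF'$, where $F'/F$
is an extension of degree at most $d$ with at least $d$ elements, and
take the $\alpha_i$ in $F'$. In either case, an operation in the larger
ring costs a bounded number of operations in $R$.

Let $V=[\alpha_i^{\,a}]_{0\leq i,a<d}$ and $A=V^{\otimes n}$. Then $A$
evaluates a polynomial of degree less than $d$ in each variable on the
grid $\{\alpha_0,\ldots,\alpha_{d-1}\}^n$. Use the weights $w_j(a)=a$,
so that $\pi_kf$ is the homogeneous part of $f$ of degree $k$. Given
$f$ and $g$, compute their ranked transforms, and then the pointwise
expressions
$$h_k=\sum_{i=0}^k(A\pi_if)(A\pi_{k-i}g)\qquad(0\leq k\leq D).$$
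By (F1), forming the $h_k$ costs $O(Nn\log n\log\log n)$.

The vector $h_k$ lists the values of $Q_k$, the part of degree $k$ of
the untruncated product $fg$. So $A^{-1}h_k$ is the remainder of $Q_k$
modulo the polynomials $\prod_i(z_j-\alpha_i)$, $j\in[n]$. A monomial of
$Q_k$ with all exponents below $d$ is its own remainder. Every other
monomial has a remainder of degree less than $k$. Hence the product in
$\mathcal T$ is $\sum_k\pi_kA^{-1}h_k$, which is a ranked extraction of
$A^{-1}=(V^{-1})^{\otimes n}$.

Now apply Theorem 1.1. In general, use (E1) and $\theta=1$. If $R$
contains a field, we may assume $\epsilon\leq1$, and we use (E2) with
$\theta=(1+\epsilon)/2$.
\end{proof}

For $d=2$, the next lemma covers the inverse, exponential and logarithm
of a set function under subset convolution, whenever the corresponding
series are defined over $R$.

\begin{lemma}
Let $\Phi\in R[t]$ have degree at most $D$, and let $f\in\mathcal T$
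have constant term zero. Then $\Phi(f)$ can be computed within the
bounds of Lemma 5.1.
\end{lemma}
\begin{proof}
The part of degree $k$ of the untruncated polynomial $\Phi(f)$ is the
coefficient of $t^k$ in $\Phi(\sum_it^i\pi_if)$. So we repeat the proof
of Lemma 5.1, defining the $h_k$ pointwise by
$$\sum_kh_kt^k\equiv\Phi\Big(\sum_it^iA\pi_if\Big)\bmod t^{D+1}.$$
Composition modulo $t^{D+1}$ takes $D(\log D)^{O(1)}$ operations over
any commutative ring \cite{KL24}.
\end{proof}

\begin{lemma}
Fix a prime $p$. If $G$ is an elementary abelian $p$-group and $F$ is a
field of characteristic $p$, then multiplication in $F[G]$ has programs
of cost $O(|G|(\log|G|)^{1+\epsilon})$.
\end{lemma}
\begin{proof}
Let $\sigma_1,\ldots,\sigma_n$ be a basis of $G$. Setting
$z_j=\sigma_j-1$ identifies $F[G]$ with $\mathcal T$ for $d=p$. The
change of basis and its inverse are Kronecker powers, and cost $O(nN)$
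by (E1). Now use Lemma 5.1.
\end{proof}

In the last example the truncation orders need be neither equal nor
bounded.

\begin{lemma}
Let $d_1,\ldots,d_n\geq2$ and $N=d_1\cdots d_n$. For every $\epsilon>0$,
multiplication in
$\mathbb C[z_1,\ldots,z_n]/(z_1^{d_1},\ldots,z_n^{d_n})$ has programs of
cost
$$O\left(N\sqrt n\,(\log N)^{1/2+\epsilon}\right),$$
and so of cost $O(N(\log N)^{1+\epsilon})$. The constants depend only on
$\epsilon$.
\end{lemma}
\begin{proof}
Let $X_j=\{0,\ldots,d_j-1\}$, let $A_j$ be the Fourier matrix of order
$d_j$, and put $w_j(a)=2a/d_j$. Thus $B=2$. Write $r(a)$ for the rank of
$a\in X$. Define $h_k$ for $0\leq k\leq2n$ by the formula in the proof
of Lemma 5.1, and put $h_{-1}=0$. The entry of $A^{-1}h_k$ at $c$ is the
sum of $f(a)g(b)$ over the pairs with $r(a)+r(b)=k$ and
$a_j+b_j\equiv c_j\bmod d_j$ for all $j$.

Consider a pair satisfying these congruences. If $a+b=c$ in
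$\mathbb Z^n$, then $w(a)+w(b)=w(c)$, so $r(a)+r(b)$ is $r(c)$ or
$r(c)-1$. Otherwise $w(a)+w(b)\geq w(c)+2$, so $r(a)+r(b)\geq r(c)+1$.
The truncated product is therefore
$$\sum_k\pi_kA^{-1}(h_k+h_{k-1}).$$
By (E3), both $A$ and $A^{-1}$ have exponent $(1+\epsilon)/2$, where we
may assume $\epsilon\leq1$. Theorem 1.1 and the inequality
$n\leq\log_2N$ give the result.
\end{proof}

\end{document}
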